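\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\tI}{\mathsf{I}}
\newcommand{\dbl}{\operatorname{double}}
\newcommand{\wto}{\rightsquigarrow}

\begin{document}

\title{Abstract data types for the reals are incomplete at higher types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{G\"odel's System T, real numbers, abstract data types, continuous functionals, definability}

\begin{abstract}
Escard\'o and Simpson extended G\"odel's System T with an abstract data type for a closed real interval. They proved that the resulting System II defines exactly those functions of real variables that can be programmed in T on representations. We will show that this completeness fails at higher types, and that no finite set of further continuous operations will restore it. For each $n\geq 2$ we construct a functional of type level $n$ that can be programmed in T on representations, but is not definable in System II from any continuous functionals of lower level.

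The example at level 2 is of pure type, and it also works in the full set-theoretical model. Finally, we determine exactly at which types System II is complete in the continuous model.
\end{abstract}

\maketitle

\section{Introduction}

A program that computes with real numbers may be allowed to see the digits of its inputs, or it may not. In the first case a real is given by a \emph{name}, such as a stream of signed binary digits, and the programmer has to verify that the result does not depend on the choice of names. In the second case the reals form an \emph{abstract data type}. They can only be handled through a fixed list of operations, and independence of names is automatic. One would like to have this guarantee without losing any programs.

We will study this issue for total programming, with G\"odel's System T as the host language. Escard\'o and Simpson characterized the interval $[-1,1]$ by a universal property \cite{ES01,ES25}. In \cite{ES14} they turned this property, together with truncated doubling, into an extension of T called System II. They proved that a function $[-1,1]^r\to[-1,1]$ is definable in System II if and only if it is \emph{T-representable}, i.e.\ computed on names by a term of T.

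Both notions make sense at all finite types, and operators on functions are a main reason for using a typed language in analysis. The theorem of Escard\'o and Simpson thus leaves us with the following problem.
\begin{center}
\emph{Is System II, or any other abstract data type for the reals,\\ complete at all finite types?}
\end{center}

We will show that the answer is negative. Types are built from the type $\tN$ of natural numbers and the interval type $\tI$, and unless we say otherwise they are interpreted by continuous functionals. Our results are as follows.
\begin{itemize}
\item For each $n\geq2$ there is a T-representable functional of level $n$ that is not definable in System II from the continuous functionals of level below $n$ (Theorem \ref{thm.main}). Hence no finite set of continuous operations, computable or not, gives a complete data type.
\item There is a counterexample of type $(\tI\to\tI)\to\tI$. It remains a counterexample to the completeness of System II when the types are interpreted by arbitrary functions (Theorem \ref{thm.two} and Corollary \ref{cor.set}).
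\item A simple syntactic criterion decides if System II is complete at a given type (Theorem \ref{thm.char}).
\end{itemize}
We know of no earlier results on the completeness of System II at higher types.

The closest earlier work at higher types compares the hierarchies of functionals themselves. Bauer, Escard\'o and Simpson \cite{BES} proved that the continuous functionals over the reals and those obtained from names agree up to level 2. Normann \cite{Nor} reduced the general case to a topological property of the Kleene-Kreisel functionals, and Schr\"oder \cite{Sch} showed that this property fails. Our obstruction is of another kind. It is present already at level 2, and all the inputs used to demonstrate it have names.

Each of our functionals is the supremum of a sequence of reals, with no given rate of convergence. A program that sees names can decide if some term of the sequence is large, by applying its input to two arguments that are equal unless such a term exists. This is a form of Grilliot's trick \cite{Gri}; see also Ishihara \cite{Ish} and Escard\'o \cite{Esc}. The arguments depend on the names, while the supremum does not. An abstract program, on the other hand, is insensitive to changes of its input that stay away from the definable arguments. We find suitable changes by diagonalization. At level 2 we use a fixed point in the Hilbert cube, an idea taken from Miller's construction of a sequence of reals that cannot be computably diagonalized \cite{Mil}.

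From Normann \cite{Nor} we use two techniques: the passage from real valued to integer valued functionals through finite approximations, and averaging over roundings with respect to a product distribution.

\subsection*{Organization}
In Section \ref{sec2} we introduce the continuous functionals and the two notions of programmability. In Section \ref{sec3} we state the main theorem, develop the tools and treat the levels $n\geq3$. Level 2 is treated in Section \ref{sec4}. In Section \ref{sec5} we characterize the types at which System II is complete, and in Section \ref{sec6} we discuss what remains open. The appendix (Section \ref{sec7}) contains the version of the theorem of Escard\'o and Simpson that is needed in Section \ref{sec5}.

\section{Background}\label{sec2}

We will assume some familiarity with System T and with logical relations. A general reference is Longley and Normann \cite{LN}.

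\begin{defi}
The \emph{types} are generated from $\tN$ and $\tI$ by $\to$. The base types have \emph{level} $0$, and $\operatorname{lev}(\sigma\to\tau)=\max\{\operatorname{lev}(\sigma)+1,\operatorname{lev}(\tau)\}$.

Each type has a unique form $\sigma_1\to\cdots\to\sigma_r\to\beta$, where $r\geq0$ and $\beta$ is a base type. We call $\sigma_1,\ldots,\sigma_r$ its \emph{argument types}. The type is
\begin{itemize}
\item \emph{real} if $\beta=\tI$, and \emph{integral} if $\beta=\tN$,
\item \emph{discrete} if $\tI$ does not occur in it,
\item \emph{flat} if all its argument types are $\tN$.
\end{itemize}
In particular, both base types are flat. We let $\bar0=\tN$ and $\overline{k+1}=\bar k\to\tN$.
\end{defi}

\begin{defi}
Let $C(\tN)=\N$ and $C(\tI)=[-1,1]$, with the usual convergent sequences. Let $C(\sigma\to\tau)$ be the set of maps $C(\sigma)\to C(\tau)$ that preserve limits of sequences. In this set we let $f_m\to f$ if $f_m(x_m)\to f(x)$ whenever $x_m\to x$.

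The elements of these sets are the \emph{continuous functionals}. We write $Ct(k)$ for $C(\bar k)$.
\end{defi}

This is the interpretation of the types in the cartesian closed category of Kuratowski limit spaces, and $Ct(k)$ is the set of Kleene-Kreisel functionals of type $k$; see \cite{Hyl,LN}. Convergence passes to subsequences, and in $C(\tI\to\tI)$ it is uniform convergence. We write $0$ for the constant zero functional of any type.

\begin{defi}[\cite{ES14}]
\emph{System II} is the typed $\lambda$-calculus with zero, successor, recursors at all types, constants $-1$ and $1$ of type $\tI$, and constants for the operations
\begin{align*}
\operatorname{mid}(x,y)&=\tfrac12(x+y), &
M(x)&=\textstyle\sum_{i\in\N}2^{-(i+1)}x(i),\\
\operatorname{affine}(x,y,z)&=\tfrac{1-z}2\,x+\tfrac{1+z}2\,y, &
\dbl(x)&=\max\{-1,\min\{1,2x\}\}.
\end{align*}
System T is the fragment that only uses discrete types.

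If $A$ is a set of continuous functionals, we let $D(A)$ be the set of values of terms of System II with parameters from $A$. Its elements are \emph{definable from} $A$. The elements of $D(\emptyset)$ are called \emph{definable}.
\end{defi}

Negation $-x=\operatorname{affine}(1,-1,x)$, multiplication $xy=\operatorname{affine}(-x,x,y)$ and truncated addition $x\oplus y=\dbl(\operatorname{mid}(x,y))$ are definable. So are $\max\{x,0\}=(x\oplus-1)\oplus1$ and $|x|$.

A function $\alpha\in\N^\N$ is a \emph{name} of the real
$$\rho(\alpha)=\sum_{i\in\N}2^{-(i+1)}\big(\min\{\alpha(i),2\}-1\big).$$
The map $\rho$ is definable, using $M$. Within T we may pass between a name of $x\in[-1,1]$ and a sequence of rationals $q_n$ with $|x-q_n|\leq2^{-n}$. We will do so without further comment. Any representation that can be translated to and from this one in T would serve equally well.

\begin{defi}
Let $\tau^*$ be the result of replacing $\tI$ by $\bar1$ in $\tau$. We define a relation $\Vdash$ between $C(\tau^*)$ and $C(\tau)$. At $\tN$ it is equality. At $\tI$ we let $\alpha\Vdash x$ if $\rho(\alpha)=x$. At function types we let $\hat f\Vdash f$ if $\hat f(\hat x)\Vdash f(x)$ whenever $\hat x\Vdash x$.

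A continuous functional $f$ is \emph{T-representable} if $t\Vdash f$ for the value $t$ of some closed term of T. System II is \emph{complete at} $\tau$ if every T-representable element of $C(\tau)$ is definable.
\end{defi}

At discrete types, $\Vdash$ is equality. The T-representable functionals are closed under application, and they include the combinators and the constants of System II. Thus anything definable from T-representable functionals is T-representable.

We say that $\sigma$ is a \emph{retract} of $\tau$ if there are definable maps $e:C(\sigma)\to C(\tau)$ and $p:C(\tau)\to C(\sigma)$ such that $p\circ e$ is the identity. Completeness at $\tau$ then implies completeness at $\sigma$, since $f=p(e(f))$. We will need the following standard fact; see \cite[Section 1.8]{Tro} or \cite[Chapter 4]{LN}.

\begin{prop}\label{prop.code}
If $\sigma_1,\ldots,\sigma_r$ are discrete types of level at most $k$, then $C(\sigma_1)\times\cdots\times C(\sigma_r)$ is a retract of $Ct(k)$, by maps definable in T.
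\end{prop}

Since the interval is connected, some arguments are redundant.

\begin{defi}
The \emph{reduct} $\tau^\circ$ of a type $\tau$ is defined by recursion. If $\tau$ is integral, we first delete all its real argument types. In any case, we replace each remaining argument type by its reduct.
\end{defi}

\begin{lem}\label{lem.reduct}\hfill
\begin{itemize}
\item[a)] If $\sigma$ is real and $\tau$ is integral, then each $f\in C(\sigma\to\tau)$ is constant.
\item[b)] The spaces $C(\tau)$ and $C(\tau^\circ)$ are definably isomorphic, and $\operatorname{lev}(\tau^\circ)\leq\operatorname{lev}(\tau)$. If $\tau$ is integral, then $\tau^\circ$ is discrete.
\end{itemize}
\end{lem}

\begin{proof}
Let $x\in C(\sigma)$. Pointwise multiplication gives a continuous path $s\mapsto sx$ from $0$ to $x$. For any arguments $\vec z$, the map $s\mapsto f(sx)(\vec z)$ from $[0,1]$ to $\N$ is continuous, and hence constant. This proves a).

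Part b) follows by induction on $\tau$. By a), a real argument of an integral functional can be removed by substituting $0$ for it, and the inverse of this operation is to add a dummy argument.
\end{proof}

\section{A hierarchy of undefinable functionals}\label{sec3}

\subsection{Aim and consequences}
Our main result is the following.

\begin{thm}\label{thm.main}
For each $n\geq2$ there is a T-representable continuous functional of level $n$ that is not definable from the set of all continuous functionals of level less than $n$.
\end{thm}

\begin{cor}\label{cor.main}
Let $A$ be a set of continuous functionals of bounded level, for instance a finite set. Then some T-representable functional is not definable from $A$.
\end{cor}

Thus it will not help to add integration, maximization, the fan functional, or any finite number of instances of bar recursion. The corollary also covers data types for the interval that are based on other continuous operations than those of System II, since we may put these operations into $A$.

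In this section we prove the theorem for $n\geq3$. The case $n=2$ is contained in Theorem \ref{thm.two}.

\subsection{Some machinery}
For $\gamma\in\N^\N$, let $u(\gamma)$ be the least $m$ such that $\gamma(m)\neq0$, and let $u(\gamma)=\infty$ if there is no such $m$. Using bounded search, we may compute $\min\{n,u(\gamma)\}$ in T from $n$ and $\gamma$.

The first lemma is our version of Grilliot's trick.

\begin{lem}\label{lem.sup}
There is a closed term $S$ of T with the following property. Let $(a_m)_{m\in\N}$ be a sequence from $[0,1]$, let $U(m)$ be a name of $a_m$ for each $m$, and let $W:\N^\N\to\N^\N$ satisfy
\begin{itemize}
\item $\rho(W(\gamma))=0$ if $u(\gamma)=\infty$,
\item $\rho(W(\gamma))\geq a_m$ if $u(\gamma)=m$.
\end{itemize}
Then $S(U,W)$ is a name of $\sup_m a_m$.
\end{lem}

\begin{proof}
Given $n$, let $\epsilon=2^{-n}$, and use $U$ to compute rationals $\tilde a_m$ with $|\tilde a_m-a_m|\leq\epsilon$. For $4\leq i\leq2^n+1$, let $\gamma_i(m)=1$ if $\tilde a_m\geq i\epsilon$, and let $\gamma_i(m)=0$ otherwise.

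If $u(\gamma_i)=\infty$, then $\rho(W(\gamma_i))=0$. If not, then $\rho(W(\gamma_i))\geq3\epsilon$. An $\epsilon$-approximation to $\rho(W(\gamma_i))$ will tell us which case we are in. We may therefore compute the largest $i$ with $u(\gamma_i)<\infty$, where we let $i=3$ if there is none.

Now $\tilde a_m<(i+1)\epsilon$ for all $m$, and if $i\geq4$ then $\tilde a_m\geq i\epsilon$ for some $m$. In either case $|i\epsilon-\sup_ma_m|\leq3\epsilon$. All searches are bounded, so the procedure can be carried out in T, uniformly in $n$.
\end{proof}

\begin{lem}\label{lem.cont}
Let $X$ be a finite product of spaces $C(\tau)$, and let each $a_m:X\to[0,1]$ be continuous. Assume that $a_{m_i}(x_i)\to0$ whenever $(x_i)$ is convergent and $m_i\to\infty$. Then $a=\sup_ma_m$ is continuous.
\end{lem}

\begin{proof}
Let $x_i\to x$. Clearly $\liminf_i a(x_i)\geq a(x)$. If $\limsup_ia(x_i)>a(x)$, then along a subsequence there are $m_i$ and a fixed $\epsilon>0$ with $a_{m_i}(x_i)>a(x)+\epsilon$. Along a further subsequence, $m_i$ is either constant or tends to infinity. Both cases contradict the assumptions.
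\end{proof}

In order to prove that a functional is not definable, we will use a notion of convergence that only tests the definable arguments. Isolating the arguments that a program can reach is also the idea behind the classical proof that the fan functional is not Kleene computable; see \cite{GH,LN}.

\begin{defi}
Fix a set $A$ of continuous functionals, and let $D=D(A)$. We define $f_m\wto f$ by recursion on types. Let $f$ and each $f_m$ be continuous of type $\sigma_1\to\cdots\to\sigma_r\to\beta$. Then $f_m\wto f$ if $f\in D$ and
$$f_m(x^1_m,\ldots,x^r_m)\to f(x^1,\ldots,x^r)$$
whenever $x^j_m\wto x^j$ for $j=1,\ldots,r$. At a base type this means that $f\in D$ and $f_m\to f$.

We call $f$ \emph{tame} if the constant sequence satisfies $f\wto f$. We call a type \emph{sound} if $f_m\wto f$ implies $f_m\to f$ at that type.
\end{defi}

Note that only the limit is required to be in $D$.

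\begin{lem}\label{lem.tame}\hfill
\begin{itemize}
\item[a)] Let all argument types of $\tau$ be sound. If $f_m\to f$ in $C(\tau)$ and $f\in D$, then $f_m\wto f$. In particular, each element of $D$ of type $\tau$ is tame.
\item[b)] The flat types are sound.
\item[c)] If $D$ contains all continuous functionals of level at most $k$, then all types of level at most $k+1$ are sound.
\item[d)] If each element of $A$ is tame, then each element of $D$ is tame.
\end{itemize}
\end{lem}

\begin{proof}
Part a) is immediate from the definitions. So is the observation that $\tau$ is sound provided that $\to$ implies $\wto$ at each argument type of $\tau$. Since $\N\subseteq D$, this observation gives b).

We prove c) by induction on the level. Let $\sigma$ be an argument type of a type of level at most $k+1$. Then $C(\sigma)\subseteq D$, and the argument types of $\sigma$ are sound by the induction hypothesis. By a), $\to$ implies $\wto$ at $\sigma$, and the observation applies.

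For d), we use that $D$ is closed under application. It follows that, at a function type, $f_m\wto f$ if and only if $f\in D$ and $f_m(x_m)\wto f(x)$ whenever $x_m\wto x$. Let $\eta_m$ and $\eta$ be assignments such that $\eta_m(v)\wto\eta(v)$ for each variable $v$. We show by induction on a term $s$ with parameters from $A$ that the value of $s$ under $\eta_m$ tends, in the sense of $\wto$, to its value under $\eta$.

The value under $\eta$ is in $D$, since $\eta$ takes its values in $D$. The cases of variables, application and abstraction then follow from the equivalence above. The parameters are tame by assumption. All constants except the recursors have flat argument types, and are tame by a) and b).

Finally, let $R$ be a recursor, and let $x_m\wto x$, $f_m\wto f$ and $n_m\wto n$. Induction on $n$ shows that $R(x_m,f_m,n)\wto R(x,f,n)$. We have $n_m=n$ for almost all $m$, and $\wto$ is not affected by changing finitely many terms of a sequence. Thus $R$ is tame.
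\end{proof}

We will also need finite approximations to the Kleene-Kreisel functionals. They are a variant of those in Normann \cite[Section 3.2]{Nor}, which go back to Grilliot \cite{Gri}.

\begin{defi}
For $u\in\N\cup\{\infty\}$ we define $P^k_u:Ct(k)\to Ct(k)$ by
$$P^0_u(n)=\min\{n,u\},\qquad P_u^{k+1}(F)=P^0_u\circ F\circ P^k_u.$$
For $m\in\N$ we let $X^k_m$ be the range of $P^k_m$. We omit $k$ when it is clear from the context.
\end{defi}

\begin{lem}\label{lem.approx}
Let $k$ be fixed.
\begin{itemize}
\item[a)] $P_\infty$ is the identity and $P_u\circ P_v=P_{\min\{u,v\}}$. In particular, $X_m\subseteq X_{m+1}$.
\item[b)] The map $(\gamma,b)\mapsto P_{u(\gamma)}(b)$ is definable in T.
\item[c)] If $b_i\to b$ and $m_i\to\infty$, then $P_{m_i}(b_i)\to b$.
\item[d)] There are a number $\ell_m$, a bijection $e_m:\{0,\ldots,\ell_m-1\}\to X_m$ and a map $c_m:Ct(k)\to\{0,\ldots,\ell_m-1\}$ such that $P_m=e_m\circ c_m$. All three are definable in T, uniformly in $m$.
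\end{itemize}
\end{lem}

\begin{proof}
Parts a) and b) follow by induction on $k$. For c), the characteristic functions of the sets $\{m_i\}$ converge to $0$, and the map in b) is continuous.

Part d) is clear for $k=0$. The elements of $X^{k+1}_m$ are exactly the functionals $h\circ c_m$, where $h:\{0,\ldots,\ell_m-1\}\to\{0,\ldots,m\}$ and $c_m$, $\ell_m$ refer to type $k$. Different tables $h$ give different functionals, and the table of $P_m(F)$ is $i\mapsto\min\{F(e_m(i)),m\}$. Coding the tables as numbers gives the induction step.
\end{proof}

\subsection{The construction}
Let $k\geq0$. We will construct a functional $\Phi_k$ of type
$$(\overline{k+1}\to\tI)\to(\bar k\to\tI)\to\tI,$$
which has level $k+3$. Let $x:Ct(k)\to[-1,1]$ and $G:Ct(k+1)\to[-1,1]$ be continuous. The $m$'th rounding of $x$ is
$$x^{[m]}(b)=\begin{cases}1&\text{if }x(P_m(b))>0,\\0&\text{otherwise.}\end{cases}$$
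It factors through $c_m$, so $x^{[m]}\in Ct(k+1)$. It does not depend continuously on $x$, and we compensate for this with the cut-off
$$\kappa_m(x)=\max\Big\{0,\;2\min_{b\in X_{m+1}}|x(b)|-1\Big\}.$$
Now let
\begin{align*}
a_m(G,x)&=\min\big\{\kappa_m(x),\;|G(x^{[m+1]})-G(x^{[m]})|\big\},\\
\Phi_k(G,x)&=\sup_ma_m(G,x).
\end{align*}

\medskip\noindent\emph{Claim 1:} $\Phi_k$ is continuous.

\begin{proof}
We use Lemma \ref{lem.cont}. Let $G_i\to G$ and $x_i\to x$.

First fix $m$. The function $\kappa_m$ is continuous. If $\kappa_m(x)=0$, then $a_m(G_i,x_i)\leq\kappa_m(x_i)\to0$. If $\kappa_m(x)>0$, then $x_i$ and $x$ have the same signs on $X_{m+1}$ for almost all $i$, and hence the same $m$'th and $(m+1)$'st roundings. In both cases $a_m(G_i,x_i)\to a_m(G,x)$.

Next let $m_i\to\infty$. Assume, after passing to a subsequence, that $a_{m_i}(G_i,x_i)\geq\epsilon>0$ for all $i$. Then $|x_i|>\frac12$ on $X_{m_i+1}$, so for each $b\in Ct(k)$ we have
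$$|x(b)|=\lim_i|x_i(P_{m_i}(b))|\geq\tfrac12.$$
Thus the characteristic function $\chi$ of $\{b\;;\;x(b)>0\}$ is continuous. If $b_i\to b$, then $x_i(P_{m_i}(b_i))\to x(b)\neq0$, and so $x_i^{[m_i]}(b_i)=\chi(b)$ for almost all $i$. This means that $x_i^{[m_i]}\to\chi$, and in the same way $x_i^{[m_i+1]}\to\chi$. Then both $G_i(x_i^{[m_i]})$ and $G_i(x_i^{[m_i+1]})$ converge to $G(\chi)$, which is a contradiction.
\end{proof}

\noindent\emph{Claim 2:} $\Phi_k$ is T-representable.

\begin{proof}
Let $\hat G\Vdash G$ and $\hat x\Vdash x$. From the name $\hat x(b)$ we compute a rational within $\frac14$ of $x(b)$. Let $\tilde x(b)=1$ if this rational is positive, and let $\tilde x(b)=0$ otherwise. Then $\tilde x\in Ct(k+1)$ is definable in T from $\hat x$. With the convention $\infty+1=\infty$, let
$$w(u)=\min\big\{1,\;|G(\tilde x\circ P_{u+1})-G(\tilde x\circ P_u)|\big\}.$$
By Lemma \ref{lem.approx} b), a name $W(\gamma)$ of $w(u(\gamma))$ is definable in T from $\hat G$, $\hat x$ and $\gamma$. Clearly $w(\infty)=0$.

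If $\kappa_m(x)>0$, then $\tilde x\circ P_m=x^{[m]}$ and $\tilde x\circ P_{m+1}=x^{[m+1]}$. Whether $\kappa_m(x)$ is positive or not, we therefore have
$$a_m(G,x)=\min\{\kappa_m(x),w(m)\}.$$
This shows that $w(m)\geq a_m(G,x)$. By Lemma \ref{lem.approx} d), it also shows that a name of $a_m(G,x)$ is definable in T from $\hat G$, $\hat x$ and $m$. The claim now follows from Lemma \ref{lem.sup}.
\end{proof}

Let $A_0$ be a finite set of continuous functionals of level at most $k+2$. Let $B$ consist of all continuous functionals of level at most $k$, together with all elements of $C(\bar k\to\tI)$. Let $D=D(A_0\cup B)$. By Lemma \ref{lem.tame} c) and a), the elements of $A_0\cup B$ are tame. By d), each element of $D$ is tame.

\medskip\noindent\emph{Claim 3:} There is a continuous $\delta:Ct(k)\to\{0,1\}$ that, as an element of $Ct(k+1)$, is not in $D$.

\begin{proof}
Each $d\in D\cap Ct(k+1)$ has the form $h(b_1,\ldots,b_r)$, where $h\in D(A_0)$ and each $b_i\in B$. By Lemma \ref{lem.reduct} a), we may replace each $b_i$ of real type by $0$ without changing $d$. The remaining $b_i$ are integral and of level at most $k$. By Lemma \ref{lem.reduct} b) and Proposition \ref{prop.code}, they are all definable from one element of $Ct(k)$.

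Let $(h_j)_{j\in\N}$ enumerate the elements of $D(A_0)$ of type $\bar k\to\overline{k+1}$. We have shown that each $d\in D\cap Ct(k+1)$ equals $h_j(b)$ for some $j\in\N$ and $b\in Ct(k)$.

By Proposition \ref{prop.code} there is a continuous surjection $c\mapsto(j(c),b(c))$ from $Ct(k)$ onto $\N\times Ct(k)$. Let $\delta(c)=1$ if $h_{j(c)}(b(c))(c)=0$, and let $\delta(c)=0$ otherwise. Then $\delta$ is continuous, and it differs from $h_j(b)$ at any $c$ that is mapped to $(j,b)$.
\end{proof}

\noindent\emph{Claim 4:} $\Phi_k$ is not tame.

\begin{proof}
Let $x\in C(\bar k\to\tI)$ be given by $x(b)=2\delta(b)-1$. Then $x\in B$, $\kappa_m(x)=1$ and $x^{[m]}=\delta\circ P_m$.

Each $\delta\circ P_m$ is a finite table composed with $c_m$, and hence is in $D$. These functionals converge pointwise to $\delta\notin D$, so there are $m_0<m_1<\cdots$ such that $\delta\circ P_{m_i}\neq\delta\circ P_{m_i+1}$. Let
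$$G_i(d)=\begin{cases}1&\text{if $d$ agrees with $\delta$ on $X_{m_i+1}$},\\0&\text{otherwise.}\end{cases}$$
Each $G_i$ is continuous, and $G_i(\delta\circ P_{m_i+1})=1$. Moreover, $G_i(\delta\circ P_{m_i})=0$, since otherwise
$$\delta\circ P_{m_i}=(\delta\circ P_{m_i})\circ P_{m_i+1}=\delta\circ P_{m_i+1}.$$
Consequently
\begin{equation}\label{eq.gap}
\Phi_k(G_i,x)=1\text{ for all }i,\qquad\text{while}\qquad\Phi_k(0,x)=0.
\end{equation}

Since $x$ is tame, it remains to show that $G_i\wto0$. Let $d_i\wto d$ in $Ct(k+1)$. Then $d\in D$, so $d(b)\neq\delta(b)$ for some $b$. By Lemma \ref{lem.approx} c) we may choose $b$ in some $X_m$. The type $\overline{k+1}$ is sound, so $d_i(b)=d(b)$ for almost all $i$. It follows that $G_i(d_i)=0$ for almost all $i$.
\end{proof}

Thus $\Phi_k\notin D$. A term has only finitely many parameters, and $A_0$ was arbitrary, so Theorem \ref{thm.main} is proved for $n=k+3$.

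\section{The pure type two}\label{sec4}

In Section \ref{sec3} we used that an argument of discrete type cannot depend on real data. This is of no help at the type $(\tI\to\tI)\to\tI$, where a program may feed the values of its input back as arguments. We will instead let the input contain a list of all the reals that are definable from it.

\begin{thm}\label{thm.two}
There is a T-representable $\Psi\in C((\tI\to\tI)\to\tI)$ that is not definable from the continuous functionals all of whose argument types are flat.
\end{thm}

The permitted parameters include all continuous functionals of level at most $1$, so this will complete the proof of Theorem \ref{thm.main}. They also include all continuous functions of a sequence of reals.

\begin{proof}
Let $\epsilon_j=\frac18\cdot4^{-j}$ and $Q_m=\{i\cdot4^{-m}\;;\;0\leq i<4^m\}$. For $f:[-1,1]\to[-1,1]$ and $q\in Q_m$, let
\begin{align*}
Y_j(f)&=\dbl^j\big(f(-2^{-j})\big),\\
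p_m(f,q)&=\max\Big(\{0\}\cup\big\{2-2|q-Y_j(f)|/\epsilon_j\;;\;j<m\big\}\Big),\\
o_m(f,q)&=\big|f(q+\tfrac12\cdot4^{-m})-f(q)\big|.
\end{align*}
Here $\dbl^j$ is the $j$'th iterate. The left half of $f$ codes a sequence of reals, $p_m$ is a penalty for being close to that sequence, and $o_m$ measures the oscillation of the right half. We let
\begin{align*}
a_m(f)&=\min\Big\{1,\;\min_{q\in Q_m}\big(p_m(f,q)+o_m(f,q)\big)\Big\},\\
\Psi(f)&=\sup_ma_m(f).
\end{align*}

Cantor's construction with nested intervals provides us with points of penalty zero. Let $\tilde y_j$ be any rationals with $|\tilde y_j-Y_j(f)|\leq\epsilon_j$. Let $q_0=0$, and let
$$q_{m+1}=\begin{cases}q_m&\text{if }\tilde y_m\geq q_m+\frac12\cdot4^{-m},\\ q_m+\frac34\cdot4^{-m}&\text{otherwise.}\end{cases}$$
Then $q_m\in Q_m$, and the intervals $J_m=[q_m,q_m+4^{-m}]$ are nested. The distance from $\tilde y_m$ to $J_{m+1}$ is at least $2\epsilon_m$, so the distance from $Y_m(f)$ to $J_{m+1}$ is at least $\epsilon_m$. It follows that $p_m(f,q_m)=0$, and hence that
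\begin{equation}\label{eq.bound}
a_m(f)\leq\min\{1,o_m(f,q_m)\}.
\end{equation}

\medskip\noindent\emph{Continuity.}
Each $a_m$ is a continuous function of finitely many values of $f$. By \eqref{eq.bound},
$$a_m(f)\leq\sup\{|f(z)-f(z')|\;;\;|z-z'|\leq4^{-m}\}.$$
A uniformly convergent sequence from $C(\tI\to\tI)$ is uniformly equicontinuous, so Lemma \ref{lem.cont} applies.

\medskip\noindent\emph{Representability.}
Let $\hat f\Vdash f$. From $\hat f$ we may define in T names of the reals $a_m(f)$, suitable rationals $\tilde y_j$, and the corresponding sequence $(q_m)$.

Let $q'_m=q_m+\frac12\cdot4^{-m}$, and let $q_\infty=q'_\infty$ be the common point of the intervals $J_m$. For $u\in\N\cup\{\infty\}$ and $n\in\N$ we have
$$|q_u-q_{\min\{n,u\}}|\leq4^{-n}\qquad\text{and}\qquad|q'_u-q'_{\min\{n,u\}}|\leq4^{-n}.$$
Thus names of $q_{u(\gamma)}$ and $q'_{u(\gamma)}$ are definable in T from $\hat f$ and $\gamma$. Applying $\hat f$ to them, we obtain a name $W(\gamma)$ of
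$$\min\big\{1,\;|f(q'_{u(\gamma)})-f(q_{u(\gamma)})|\big\}.$$
This real is $0$ if $u(\gamma)=\infty$. By \eqref{eq.bound}, it is at least $a_m(f)$ if $u(\gamma)=m$. So $\Psi$ is T-representable by Lemma \ref{lem.sup}.

\medskip\noindent\emph{Undefinability.}
Let $A$ be a finite set of continuous functionals with flat argument types. Let $(h_j)_{j\in\N}$ enumerate the elements of $D(A)$ of type $(\tI\to\tI)\to\tI$.

For $y\in[-1,1]^\N$, let $f_y$ vanish on $[0,1]$, take the value $2^{-j}y_j$ at $-2^{-j}$, and be affine on each interval $[-2^{-j},-2^{-j-1}]$. Then $f_y$ is continuous and $Y_j(f_y)=y_j$. The uniform distance between $f_y$ and $f_{y'}$ is $\sup_j2^{-j}|y_j-y'_j|$. Hence
$$y\mapsto\big(h_j(f_y)\big)_{j\in\N}$$
is a continuous map from the Hilbert cube to itself. By Schauder's theorem, every such map has a fixed point. We fix $y$ such that $y_j=h_j(f_y)$ for all $j$.

Let $D=D(A\cup\{f_y\})$. Each element of $D$ is tame, by Lemma \ref{lem.tame} a), b) and d). Each real in $D$ has the form $h_j(f_y)$, and is therefore one of the $y_j$.

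Let $g_m$ vanish on $[-1,0]$ and at the multiples of $4^{-m}$. For $q\in Q_m$, let
$$g_m(q+\tfrac12\cdot4^{-m})=\begin{cases}1&\text{if }p_m(f_y,q)<1,\\0&\text{otherwise,}\end{cases}$$
and let $g_m$ be affine between these points. Let $f^m=f_y+g_m$. Then $f^m\in C(\tI\to\tI)$ and $Y_j(f^m)=y_j$ for all $j$. For each $q\in Q_m$, either $p_m(f^m,q)\geq1$ or $o_m(f^m,q)=1$. Thus $\Psi(f^m)=1$. On the other hand, $\Psi(f_y)=0$ by \eqref{eq.bound}.

We finally show that $f^m\wto f_y$. Let $z_m\wto z$ in $[-1,1]$. Then $z_m\to z$, and $z=y_j$ for some $j$. If $m>j$ and $g_m(z_m)\neq0$, there is a $q\in Q_m$ with $|z_m-q|\leq4^{-m}$ and $p_m(f_y,q)<1$. Then $|q-y_j|>\epsilon_j/2$, so
$$|z_m-z|>\epsilon_j/2-4^{-m}.$$
This can only happen for finitely many $m$. Hence $f^m(z_m)=f_y(z_m)$ for almost all $m$, and $f^m(z_m)\to f_y(z)$.

It follows that $\Psi$ is not tame, and so $\Psi\notin D$.
\end{proof}

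System II and the relation $\Vdash$ may also be interpreted in the \emph{full} type structure, where a function type consists of all functions. There a representing term has to be correct for discontinuous inputs as well.

\begin{cor}\label{cor.set}
In the full type structure, there is a T-representable functional of type $(\tI\to\tI)\to\tI$ that is not definable in System II.
\end{cor}

\begin{proof}
The formula for $\Psi(f)$ makes sense for every $f:[-1,1]\to[-1,1]$. Continuity was used neither in Lemma \ref{lem.sup} nor in the proof of representability, so the same term of T represents the extended functional.

Consider the logical relation between the continuous and the full type structure that is equality at the base types. It relates the two interpretations of each constant, and hence of each closed term. It also relates each continuous $f:[-1,1]\to[-1,1]$ to itself. A term defining the extended functional would therefore define $\Psi$ in the continuous model.
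\end{proof}

\section{A characterization of the complete types}\label{sec5}

We will now see that $\Psi$ and $\Phi_0$ account for all the types at which System II is incomplete.

\begin{thm}\label{thm.char}
System II is complete at $\tau$ if and only if the argument types of the reduct $\tau^\circ$ are either all discrete or all flat.
\end{thm}

\begin{cor}
If $\tau$ is built from $\tI$ alone, then System II is complete at $\tau$ if and only if $\tau$ has level at most $1$.
\end{cor}

We first move the example $\Phi_0$ to two other types.

\begin{lem}\label{lem.small}
System II is complete neither at $(\bar1\to\tI)\to\tI$ nor at $\bar2\to\tI\to\tI$.
\end{lem}

\begin{proof}
A pair $(G,x)$ of arguments of $\Phi_0$ may be coded as one functional of type $\bar1\to\tI$. The code sends $\alpha$ to $G(\lambda i.\alpha(i+1))$ if $\alpha(0)=0$, and to $x(\alpha(0)-1)$ otherwise. Coding and decoding are definable, so the type of $\Phi_0$ is a retract of $(\bar1\to\tI)\to\tI$.

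For the second type, let $\Lambda(z)=\dbl^2(|z|\oplus-\frac34)$. This definable function maps both $[-1,-\frac12]$ and $[\frac12,1]$ onto $[-1,1]$. By compactness, any infinite sequence of choices between these two intervals is followed by the orbit of some $z$. Thus the range of
$$\xi(z)=\lambda n.\dbl(\Lambda^n(z))$$
contains all sequences from $\{-1,1\}$. The functional
$$\Phi'(H,z)=\Phi_0\big(\lambda\alpha.\min\{H(\alpha),1\},\;\xi(z)\big),$$
where the minimum is read as a real, is T-representable and has type $\bar2\to\tI\to\tI$.

Let $D$, $x$ and $G_i$ be as in Claim 4 of Section \ref{sec3}, with $k=0$ and $A_0=\emptyset$. Choose $z$ with $\xi(z)=x$. Then $z\in D$, since $D$ contains all reals. Let $H_i$ be $G_i$ viewed as an element of $Ct(2)$. The argument for $G_i\wto0$ also shows that $H_i\wto0$. By \eqref{eq.gap}, $\Phi'(H_i,z)=1$ and $\Phi'(0,z)=0$. So $\Phi'$ is not tame, and hence not definable.
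\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.char}]
By Lemma \ref{lem.reduct} we may replace $\tau$ by $\tau^\circ$. Then $\tau$, its argument types, their argument types and so on are each either discrete or real.

Assume that all argument types are discrete, and let $t\Vdash f$ for a closed term $t$ of T. Then $f=t$ if $\tau$ is discrete, and $f=\lambda\vec x.\rho(t(\vec x))$ if $\tau$ is real. So $f$ is definable.

Assume next that all argument types are flat. We may assume that $\tau$ is real, since otherwise we are in the previous case. Using a pairing function on $\N$, we code the integral arguments as one sequence of numbers and the real arguments as one sequence of reals. Thus $\tau$ is a retract of $\bar1\to(\tN\to\tI)\to\tI$, and System II is complete at $\tau$ by Theorem \ref{thm.app}.

For the converse, assume that some argument type $\sigma_i$ is real, and that some argument type $\sigma_j$ has an argument type $\pi\neq\tN$. Then $\tau$ is real. We will use that deleting or permuting arguments produces a retract, and that retracts are preserved by $\to$ in both positions.

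\emph{Case 1:} $\pi$ is real. Then $\sigma_j$ is real and has $\tI\to\tI$ as a retract. So $(\tI\to\tI)\to\tI$ is a retract of $\tau$.

\emph{Case 2:} $\pi$ is discrete and $\sigma_j$ is real. Then $\bar1$ is a retract of $\pi$. So $(\bar1\to\tI)\to\tI$ is a retract of $\tau$.

\emph{Case 3:} $\pi$ and $\sigma_j$ are discrete. Then $i\neq j$, $\bar2$ is a retract of $\sigma_j$, and $\tI$ is a retract of $\sigma_i$. So $\bar2\to\tI\to\tI$ is a retract of $\tau$.

In each case System II is incomplete at $\tau$, by Theorem \ref{thm.two} or Lemma \ref{lem.small}.
\end{proof}

\section{Discussion}\label{sec6}

We have seen that, in System T, hiding the names of the reals costs expressive power at every level from 2 on. In our examples, the programs use the names to select an argument, and they use the value at this argument only to settle an infinite search. The result of the search is independent of the selection.

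For $n\geq3$, our proof of Theorem \ref{thm.main} uses types in which both $\tN$ and $\tI$ occur. We do not know if this is necessary.

\begin{prob}
Is there a set $A$ of continuous functionals of bounded level such that each T-representable functional whose type is built from $\tI$ alone is definable from $A$?
\end{prob}

Corollary \ref{cor.main} does not rule out a repair at one fixed type. It is then natural to ask that the new operations can be implemented in T themselves.

\begin{prob}
Is there a finite set of T-representable functionals from which all T-representable functionals of type $(\tI\to\tI)\to\tI$ are definable?
\end{prob}

Theorems \ref{thm.main} and \ref{thm.char} concern the continuous model. For the full type structure we have only claimed Corollary \ref{cor.set}. Lemma \ref{lem.reduct} is false there, so a classification of the types would need other arguments.

\section{Appendix}\label{sec7}

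Here we prove the completeness theorem of Escard\'o and Simpson \cite{ES14} with sequences as arguments. We interpolate on finite grids and take a fast limit, and the weights are product distributions as in \cite{Nor}. We will use the following known result; see Kohlenbach \cite{Koh}.

\begin{prop}\label{prop.mod}
For each closed term $t$ of T of type $\bar2$ there is a closed term $t'$ of T of type $\bar2$ with the following property. If $\alpha$ and $\alpha'$ are pointwise bounded by $\beta\in\N^\N$ and agree below $t'(\beta)$, then $t(\alpha)=t(\alpha')$.
\end{prop}

\begin{thm}\label{thm.app}
System II is complete at $\bar1\to(\tN\to\tI)\to\tI$.
\end{thm}

\begin{proof}
Let $t\Vdash f$ for a closed term $t$ of T. We apply Proposition \ref{prop.mod} to the code of the first $n+3$ values of $t(\gamma,\alpha)$. Here $n$, $\gamma$ and $\alpha$ are interleaved into one function, which we bound using $n$, $\gamma$ and the constant $2$. We obtain a number $L=L(n,\gamma)\geq1$, definable in T, such that
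\begin{equation}\label{eq.mod}
|\rho(t(\gamma,\alpha))-\rho(t(\gamma,\alpha'))|\leq2^{-n-2}
\end{equation}
whenever $\alpha$ and $\alpha'$ are sequences of names with values in $\{0,1,2\}$ and $\alpha(i)(j)=\alpha'(i)(j)$ for all $i,j<L$.

Let $Z=2^{-L}\Z\cap[-1,1]$. For $q\in Z$, let
$$\theta_q(z)=\max\{0,\,1-2^L|z-q|\}=1\oplus-\dbl^L(|z\oplus-q|).$$
For each $z\in[-1,1]$ this is a probability distribution on $Z$. Each $q\in Z$ with $|q|<1$ is the partial sum of some string of $L$ digits, and the extensions of this string name all of $[q-2^{-L},q+2^{-L}]$. For $q=\pm1$ we use the string with partial sum $\pm(1-2^{-L})$. It follows that if $\theta_q(z)>0$, then $q$ and $z$ have names with values in $\{0,1,2\}$ and with the same first $L$ values.

We identify $\vec q\in Z^L$ with its extension by zeros, and let
$$f_n(\gamma,y)=\sum_{\vec q\in Z^L}\Big(\prod_{i<L}\theta_{q_i}(y(i))\Big)\cdot f(\gamma,\vec q\,).$$
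By \eqref{eq.mod}, this is a convex combination of reals within $2^{-n-2}$ of $f(\gamma,y)$. Thus $|f_n-f|\leq2^{-n-2}$.

A sequence $\alpha_{\vec q}$ of names for $\vec q$ is definable in T from a code of $\vec q$, and $f(\gamma,\vec q\,)=\rho(t(\gamma,\alpha_{\vec q}))$. All partial sums in the definition of $f_n$ lie in $[-1,1]$, so the sum may be computed with $\oplus$. Hence $f_n$ is definable, uniformly in $n$.

Finally, $|f_{n+1}-f_n|\leq2^{-n-1}$. Therefore no truncation takes place in the expression
$$f_0(\gamma,y)\oplus M\Big(\lambda n.\dbl^{n+1}\big(f_{n+1}(\gamma,y)\oplus-f_n(\gamma,y)\big)\Big),$$
and its value is $f(\gamma,y)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BES} A. Bauer, M. H. Escard\'o and A. Simpson, \emph{Comparing functional paradigms for exact real-number computation}, in Proceedings of ICALP 2002, LNCS 2380, Springer, 2002, 488--500.

\bibitem{Esc} M. H. Escard\'o, \emph{Infinite sets that satisfy the principle of omniscience in any variety of constructive mathematics}, J. Symbolic Logic 78 (2013), 764--784.

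\bibitem{ES01} M. H. Escard\'o and A. Simpson, \emph{A universal characterization of the closed Euclidean interval}, in Proceedings of LICS 2001, IEEE, 2001, 115--125.

\bibitem{ES14} M. H. Escard\'o and A. Simpson, \emph{Abstract datatypes for real numbers in type theory}, in Rewriting and Typed Lambda Calculi, LNCS 8560, Springer, 2014, 208--223.

\bibitem{ES25} M. H. Escard\'o and A. Simpson, \emph{Euclidean interval objects in categories with finite products}, arXiv:2504.21551, 2025.

\bibitem{GH} R. O. Gandy and J. M. E. Hyland, \emph{Computable and recursively countable functions of higher type}, in Logic Colloquium 76, North-Holland, 1977, 407--438.

\bibitem{Gri} T. Grilliot, \emph{On effectively discontinuous type-2 objects}, J. Symbolic Logic 36 (1971), 245--248.

\bibitem{Hyl} J. M. E. Hyland, \emph{Filter spaces and continuous functionals}, Ann. Math. Logic 16 (1979), 101--143.

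\bibitem{Ish} H. Ishihara, \emph{Continuity and nondiscontinuity in constructive mathematics}, J. Symbolic Logic 56 (1991), 1349--1354.

\bibitem{Koh} U. Kohlenbach, \emph{Pointwise hereditary majorization and some applications}, Arch. Math. Logic 31 (1992), 227--241.

\bibitem{LN} J. Longley and D. Normann, \emph{Higher-Order Computability}, Springer, 2015.

\bibitem{Mil} J. S. Miller, \emph{Degrees of unsolvability of continuous functions}, J. Symbolic Logic 69 (2004), 555--584.

\bibitem{Nor} D. Normann, \emph{Comparing hierarchies of total functionals}, Logical Methods in Computer Science 1 (2:4) (2005), 1--28.

\bibitem{Sch} M. Schr\"oder, \emph{$\N^{\N^\N}$ does not satisfy Normann's condition}, arXiv:1010.2396, 2010.

\bibitem{Tro} A. S. Troelstra (ed.), \emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}, Lecture Notes in Mathematics 344, Springer, 1973.

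\end{thebibliography}

\end{document}
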